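\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\bt}{\bar\theta}

\title{Monotone and oscillating traveling waves\\ of Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Herrmann, Niethammer and Vel\'azquez (2017) predicted that Smoluchowski's coagulation equation with a diagonally dominant kernel of homogeneity one has traveling waves in the logarithmic size variable. For the kernels
$$K_\alpha(\xi,\eta)=\xi^\alpha\eta^\alpha(\xi+\eta)^{1-2\alpha}$$
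their computations indicated a transition from oscillating to monotone waves near $\alpha=20.1$. We prove that a traveling wave exists for every continuous kernel of this type which is positive on the diagonal. Its profile decays doubly exponentially ahead of the front and stays between two positive constants behind it. We then show that a monotone wavefront exists if and only if an explicit characteristic equation has a positive root, and that this front is unique. For $K_\alpha$ the criterion gives a sharp threshold $\alpha_*$. If $3/2\le\alpha<\alpha_*$, every wave oscillates infinitely often, and if $1<\alpha\le3$, every wave converges to the constant state. The proofs rest on the order and causality properties of the mass flux operator, on the bilateral Laplace transform, and on an entropy inequality.
\end{abstract}

\section{Introduction and main results}

The kinetic theory of coagulation goes back to 1916, when Smoluchowski \cite{Sm} proposed a mean-field model for the density $f(\tau,\xi)$ of clusters of size $\xi>0$ at time $\tau$. In conservative form, the model reads
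\begin{equation}\label{sm}
\partial_\tau\big(\xi f(\tau,\xi)\big)+\partial_\xi\int_0^\xi\!\!\int_{\xi-\eta}^{\infty}\eta K(\eta,\zeta)f(\tau,\eta)f(\tau,\zeta)\,d\zeta\,d\eta=0 .
\end{equation}
For a homogeneous rate kernel $K$, the long-time behavior of (\ref{sm}) is expected to be governed by self-similar solutions. These are classified for the solvable kernels \cite{MP} and are known to exist for wide classes of kernels of homogeneity less than one \cite{EMR,FL}.

Homogeneity one is the borderline between mass conservation and gelation. As van Dongen and Ernst \cite{DE} noticed, it splits into two cases. If $K(0+,1)>0$, self-similar solutions of finite mass were constructed by Bonacini, Niethammer and Vel\'azquez \cite{BNV}. We consider the other case, that of class I or \emph{diagonally dominant} kernels. Throughout the paper we assume

\medskip
\noindent{\bf (K)} \ $K:(0,\infty)^2\to[0,\infty)$ is continuous, symmetric and homogeneous of degree one, $K(1,1)>0$, and $K(\xi,1)=O(\xi^\sigma)$ as $\xi\to0$ for some $\sigma\in(0,1/2)$.
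\medskip

Set $\Omega=\{(s,t):s<0,\ e^s+e^t>1\}$ and $\kappa=\iint_\Omega K(e^{s-t},1)\,ds\,dt$. This number is finite, see Section 2. For $c>0$, the substitution $\xi^2f(\tau,\xi)=(c/\kappa)\,G(\ln\xi-c\tau)$ and one integration reduce (\ref{sm}) to
\begin{equation}\label{eq}
G(x)=(\A G)(x):=\frac1\kappa\iint_\Omega K(e^{s-t},1)\,G(x+s)\,G(x+t)\,ds\,dt,\qquad x\in\R .
\end{equation}
Thus one profile serves for all speeds. The constant solutions of (\ref{eq}) are $0$ and $1$. By a \emph{traveling wave} we mean a bounded continuous solution $G\ge0$, $G\not\equiv0$, such that $G(+\infty)=0$. It is a \emph{wavefront} if, in addition, $G(-\infty)=1$.

These waves were studied by Herrmann, Niethammer and Vel\'azquez \cite{HNV}. They argued that finite-mass solutions of (\ref{sm}) should, for suitable kernels, approach an $N$-wave of the Burgers equation whose shock layer is a traveling wave. Their model family was
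$$K_\alpha(\xi,\eta)=\xi^\alpha\eta^\alpha(\xi+\eta)^{1-2\alpha},\qquad\alpha>0,$$
which interpolates between the additive and the diagonal kernel. Formal arguments, linearization and simulations led them to two predictions:
\begin{enumerate}
\item[(a)] diagonally dominant kernels possess traveling waves;
\item[(b)] the wave for $K_\alpha$ is oscillatory for $\alpha<\alpha_*$ and monotone for $\alpha>\alpha_*$, where $\alpha_*\approx20.1$.
\end{enumerate}
Later, Niethammer and Vel\'azquez \cite{NV} described oscillatory waves for the kernels $(\xi^{1-\varepsilon}+\eta^{1-\varepsilon})(\xi\eta)^{\varepsilon/2}$, $\varepsilon\ll1$, by formal matched asymptotic expansions. For the singular diagonal kernel, (\ref{sm}) reduces to a lattice equation with a comparison principle, see \cite{BK,HNV}. For kernels satisfying (K), we know of no published proof that a wave exists. The evolution (\ref{sm}) does not preserve order, the waves carry infinite mass, and the state $1$ can be unstable \cite{HNV}.

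In this paper we prove (a), with waves understood as above, and we determine exactly when a monotone wave exists. We use two properties of the operator $\A$. It preserves order, and it is causal in its first argument, since $s<0$ on $\Omega$. The criterion is expressed through the linearization of (\ref{eq}) at $G=1$. Its characteristic equation is $m(z)=1$, where
$$m(z)=\frac1\kappa\iint_\Omega K(e^{s-t},1)\,(e^{zs}+e^{zt})\,ds\,dt .$$
For $z>0$, the value $m(z)$ is finite exactly when $\int_0^1K(\xi,1)\xi^{-1-z}d\xi<\infty$. Let $z_\infty\in[\sigma,\infty]$ be the supremum of such $z$. In the monotonicity criterion we also assume

\medskip
\noindent{\bf (K$'$)} \ If $z_\infty<\infty$, then $m(z_\infty)=\infty$.
\medskip

\noindent This holds, with $z_\infty=\alpha$, under the usual hypothesis $K(\xi,1)\sim C\xi^\alpha$, $C>0$.

The critical exponent for the model family is given by the next lemma, which is proved in Section 2.

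\begin{lem}\label{thr}
There is $\alpha_*\in(3,21)$ such that, for $K=K_\alpha$, the equation $m(z)=1$ has a positive root if and only if $\alpha\ge\alpha_*$. The least positive root is simple for $\alpha>\alpha_*$ and double for $\alpha=\alpha_*$.
\end{lem}

Thus $\alpha_*$ is the value at which the explicit function (\ref{D}) below has a double zero in $(0,\alpha)$. Numerically $\alpha_*\approx20.1$, in agreement with \cite{HNV}. Our main results are the following.

\begin{thm}\label{ex}
Assume (K). Then Eq.~(\ref{eq}) has a traveling wave. There is $M=M(K)$ such that every traveling wave satisfies $0<G\le M$ on $\R$,
\begin{equation}\label{pers}
0<\liminf_{x\to-\infty}G(x)\le1\le\limsup_{x\to-\infty}G(x),
\end{equation}
and $G(x)\le 2M\exp(-\varepsilon e^x)$, $x\in\R$, for some $\varepsilon=\varepsilon(G)>0$.
\end{thm}

\begin{thm}\label{mon}
Assume (K) and (K$'$). Then the following statements are equivalent:
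\begin{enumerate}
\item[(i)] Eq.~(\ref{eq}) has a monotone traveling wave;
\item[(ii)] Eq.~(\ref{eq}) has a traveling wave with $G\le1$ on $\R$;
\item[(iii)] the equation $m(z)=1$ has a positive root.
\end{enumerate}
Suppose that they hold and let $\lambda$ be the least positive root. Then the wave in (ii) is unique up to translation, and it is a strictly decreasing wavefront. After a translation, for some $\varepsilon>0$ and $C\in\R$,
\begin{equation}\label{as}
1-G(x)=\begin{cases}e^{\lambda x}+O(e^{(\lambda+\varepsilon)x}),&\text{if }m'(\lambda)<0,\\[1mm]
(C-x)e^{\lambda x}+O(e^{(\lambda+\varepsilon)x}),&\text{if }m'(\lambda)=0,\end{cases}\qquad x\to-\infty .
\end{equation}
In the first case $G=\lim_{j\to\infty}\A^jG_-$, where $G_-(x)=\exp(-e^{\lambda x})$, and the sequence increases to $G$ uniformly on $\R$.
\end{thm}

We will see in Section 2 that $m>1$ on $(0,2]$ for every kernel. Hence we obtain

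\begin{cor}
Let (K) hold and $K(\xi,1)\sim C\xi^\alpha$ with $C>0$ and $0<\alpha\le2$, as is the case for the kernels of \cite{NV}. Then traveling waves exist, and each of them is non-monotone, with $\sup G>1$.
\end{cor}

For the model family we can say more.

\begin{thm}\label{fam}
Let $K=K_\alpha$.
\begin{enumerate}
\item[(1)] A monotone traveling wave exists if and only if $\alpha\ge\alpha_*$. It is unique up to translation.
\item[(2)] If $3/2\le\alpha<\alpha_*$, then for every traveling wave, $G-1$ changes sign on each half-line $(-\infty,x_0]$.
\item[(3)] If $1<\alpha\le3$, then every traveling wave is a wavefront.
\end{enumerate}
In particular, wavefronts with infinitely many damped oscillations exist for $3/2\le\alpha\le3$.
\end{thm}

\begin{rem}
Several tools in the proof of Theorem \ref{mon} come from earlier work. Monotone iteration of a quadratic integral operator, with barriers built from a real characteristic root and a limit argument for a double root, was used by Gomez and Trofimchuk \cite{GT} for the delayed KPP--Fisher equation, see also \cite{FZ}. The Laplace transform analysis of the tail follows \cite{DK,GT}.

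Moreover, in the variable $e^x$, Eq.~(\ref{eq}) is the functional equation of a smoothing transform in the sense of Durrett and Liggett \cite{DL}. We have not seen this connection in the literature on coagulation. Once it is noticed, existence and uniqueness of a \emph{monotone} wave under (iii) can also be read off from \cite[Theorem 1.1]{ABM}. That theorem gives the representation $G(x)=\E\exp(-We^{\lambda x})$ with a random variable $W\ge0$. Our proofs do not rely on this theory.
\end{rem}

\begin{rem}
In \cite{HNV,NV} all waves are expected to satisfy $G(-\infty)=1$. We prove this only for monotone waves and under the condition of Lemma \ref{ent}. In the remaining cases, which include $K_\alpha$ with $\alpha\le1$ or $3<\alpha<\alpha_*$, we obtain just (\ref{pers}). We do not address stability, or uniqueness outside the class $G\le1$.
\end{rem}

The paper is organized as follows. Section 2 treats the characteristic function. Lower and upper solutions are constructed in Section 3, and Section 4 contains a priori estimates. Theorems \ref{ex}, \ref{mon} and \ref{fam} are proved in Sections 5, 6 and 7.

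\section{Characteristic equation at the constant state}

Let $(S,T)$ be a random vector with density $k(s,t)=\kappa^{-1}K(e^{s-t},1)\mathbf 1_\Omega(s,t)$. For a function $u$ we write $u_S=u(x+S)$ and $u_T=u(x+T)$. Then
$$\A u=\E[u_Su_T],\qquad m(z)=\E[e^{zS}+e^{zT}],\qquad S<0,\qquad e^S+e^T>1 .$$
The linearization of $\A$ at $1$ is $\LL u=\E[u_S+u_T]$.

For $\theta\in(0,1)$ put $\bt=1-\theta$, $a=-\ln\theta$ and $b=-\ln\bt$. The substitution $s=\rho-a$, $t=\rho-b$ maps $\{0<\rho<a\}$ onto $\Omega$ and has Jacobian $1/(\theta\bt)$. Therefore
\begin{equation}\label{nu}
\E\,\phi(S,T)=\int_0^1\theta\,\nu(\theta)\int_0^a\phi(\rho-a,\rho-b)\,d\rho\,d\theta,\qquad \nu(\theta)=\frac{K(\theta,\bt)}{\kappa\,\theta^2\bt^2}=\nu(\bt).
\end{equation}
Since $K(\theta,\bt)\le C(\theta\bt)^\sigma$, this change of variables shows that $\kappa$, $\E|S|$ and $\E|T|$ are finite. It also gives
\begin{equation}\label{m}
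m(z)=\int_0^1\theta\,\nu(\theta)\,(\theta^z+\bt^z)\,\frac{\theta^{-z}-1}{z}\,d\theta ,
\end{equation}
and hence the condition for $m(z)<\infty$ stated in the introduction.

\begin{lem}\label{mp}
The function $m$ is holomorphic in the strip $0<\Re z<z_\infty$ and satisfies $m(z)=O(|z|^{-\sigma/2})$ in each closed substrip. Moreover, $m(0+)=2$, $m''>0$ on $(0,z_\infty)$, and $|m(z)|<m(\Re z)$ for non-real $z$.
\end{lem}

\begin{proof}
Since $S$ and $T$ have densities, only the decay needs a proof. With $p=\Re z$ we have $|\theta^{-z}-1|\le\theta^{-p}\min\{2,|z|a\}\le2\theta^{-p}(|z|a)^{1-\sigma/2}$. So (\ref{m}) yields
$$|m(z)|\le4|z|^{-\sigma/2}\int_0^1\nu\,\theta^{1-p}a^{1-\sigma/2}d\theta .$$
The integral converges at $0$ because $p<z_\infty$. It converges at $1$ because the integrand is $O(\bt^{\sigma/2-1})$ there.
\end{proof}

Next we locate the real roots. If $0<z\le1$, then $e^{zS}+e^{zT}\ge(e^S+e^T)^z>1$, so $m(z)>1$. Let $H=\theta a+\bt b$. By (\ref{nu}), $\int\nu H\,d\theta=2$. Symmetrizing (\ref{m}) under $\theta\leftrightarrow\bt$, we get
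\begin{equation}\label{F}
2z\,(m(z)-1)=\int_0^1\nu F_z\,d\theta,\qquad F_z=1+P-Q-zH,
\end{equation}
where, with $\theta=e^w/(2\cosh w)$,
$$P=\theta^z\bt^{1-z}+\theta^{1-z}\bt^z=\frac{\cosh(2z-1)w}{\cosh w},\qquad Q=\theta^z+\bt^z=\frac{2\cosh zw}{(2\cosh w)^z}.$$
For $z\ge1$ and $w\ge0$ we have $P\ge1\ge Q$ and
$$\partial_w\ln P=(2z-1)\tanh(2z-1)w-\tanh w\ \ge\ z\tanh zw-z\tanh w=\partial_w\ln Q\ \ge0 .$$
Hence $\partial_w(P-Q)\ge0$. Since $H$ decreases strictly in $|w|$, \emph{the function $F_z$ increases strictly in $|w|$ when $z\ge1$}. In particular, $F_z\ge2-2^{1-z}-z\ln2$. This concave function of $z$ is positive at $z=1$ and at $z=2$. Consequently $m>1$ on $(0,2]$ for every kernel satisfying (K).

\begin{proof}[Proof of Lemma \ref{thr}]
For $K_\alpha$ we have $z_\infty=\alpha$, and $\nu$ is proportional to $(\theta\bt)^{\alpha-2}$. Let $\mathcal R$ be the set of $\alpha$ for which $m=1$ has a positive root. Equivalently, $m(z)\le1$ for some $z\in(2,\alpha)$.

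Take such a pair $\alpha,z$ and let $\alpha'>\alpha$. The function $F_z$ tends to $+\infty$ with $|w|$, so it changes sign exactly once, from $-$ to $+$, at some $|w|=w_0$. As $4\theta\bt=\cosh^{-2}w$,
$$\int_0^1(4\theta\bt)^{\alpha'-2}F_z\,d\theta<(\cosh w_0)^{-2(\alpha'-\alpha)}\int_0^1(4\theta\bt)^{\alpha-2}F_z\,d\theta\le0 .$$
Thus $m(z)<1$ for $K_{\alpha'}$. It follows that $\alpha'\in\mathcal R$ and that its least root is simple. By Fatou's lemma, $m$ is lower semicontinuous in $(\alpha,z)$, so $\mathcal R$ is closed.

For $n=\alpha-1>0$, the integrals in (\ref{F}) are beta integrals. They give $zh_n(m(z)-1)=D(z)$ for $0<\Re z<\alpha$, where
\begin{equation}\label{D}
D(z)=1+\frac{\Gamma(n+z)\Gamma(n+1-z)}{\Gamma(n)\Gamma(n+1)}-\frac{2\,\Gamma(n+z)\Gamma(2n)}{\Gamma(n)\Gamma(2n+z)}-zh_n .
\end{equation}
The two quotients are the $\nu$-averages of $P$ and $Q$. The number $h_n=\psi(2n+1)-\psi(n+1)\in(0,\ln2)$, with $\psi=\Gamma'/\Gamma$, is the $\nu$-average of $H$.

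If $\alpha=3$, the average of $P$ increases in $z\ge2$ and equals $3$ at $z=2$. So $D\ge3-3\ln2>0$ on $[2,3)$, and $3\notin\mathcal R$. If $\alpha=21$, then $h_{20}=\sum_{j=21}^{40}1/j>0.68$ and
$$D(4)=1+\frac{21\cdot22\cdot23}{17\cdot18\cdot19}-\frac{21\cdot22\cdot23}{41\cdot42\cdot43}-4h_{20}<2.69-2.72<0 .$$
Hence $\mathcal R=[\alpha_*,\infty)$ with $3<\alpha_*\le21$. A strict inequality $D(z)<0$ with $z<\alpha$ persists under small changes of $\alpha$. Therefore $\alpha_*<21$, and for $\alpha=\alpha_*$ we have $\min m=1$, so that the root is double.
\end{proof}

\section{Lower and upper solutions when $\inf m<1$}

We write $\|\cdot\|$ for the supremum norm. For a bounded measurable $u$,
\begin{equation}\label{ec}
|(\A u)(x+h)-(\A u)(x)|\le\|u\|^2\,\|k(\cdot-h,\cdot-h)-k\|_{L^1(\R^2)} .
\end{equation}
Thus $\A$ maps bounded sets to uniformly equicontinuous ones. It also commutes with bounded pointwise limits. On non-negative functions it preserves order, and it maps non-increasing functions to non-increasing ones.

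In this section we assume that $m(z)<1$ for some $z>0$. Let $\lambda$ be the least positive root of $m=1$. By convexity there is $\mu\in(\lambda,2\lambda]$ with $m(\mu)<1$. Put
$$L=\frac1{1-m(\mu)},\qquad v(x)=\max\{0,e^{\lambda x}-Le^{\mu x}\},\qquad G_-(x)=\exp(-e^{\lambda x}),\qquad G_+=1-v .$$

\begin{lem}\label{ul}
We have $G_-\le\A G_-$, $\ \A G_+\le G_+$ and $G_-\le G_+$. The sequence $\A^jG_-$ increases uniformly on $\R$ to a non-increasing wavefront $G$, and $G_-\le G\le G_+$.
\end{lem}

\begin{proof}
By Jensen's inequality,
$$\A G_-=\E\exp\big(-e^{\lambda x}(e^{\lambda S}+e^{\lambda T})\big)\ge\exp(-e^{\lambda x}m(\lambda))=G_- .$$
Since $L>1$, the function $v$ vanishes for $x\ge0$. Hence $0\le v\le\min\{1,e^{\mu x/2}\}$ and $\E[v_Sv_T]\le\frac12m(\mu)e^{\mu x}$. Therefore
$$1-\A G_+=\E[v_S+v_T-v_Sv_T]\ge e^{\lambda x}-\big(Lm(\mu)+\tfrac12\big)e^{\mu x}\ge e^{\lambda x}-Le^{\mu x}.$$
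As also $1-\A G_+\ge0$, we get $\A G_+\le G_+$. For $x\le0$ we have $1-G_-\ge e^{\lambda x}-\frac12e^{2\lambda x}\ge v$, so $G_-\le G_+$ on $\R$.

It follows that the non-increasing functions $\A^jG_-$ increase to a solution $G$ of (\ref{eq}) lying between $G_-$ and $G_+$. It is continuous by (\ref{ec}). The limits $G(\pm\infty)$ solve $l=l^2$. Since $G\ge G_-$ and $G\not\equiv1$, they are $G(-\infty)=1$ and $G(+\infty)=0$. Dini's theorem on $[-\infty,\infty]$ gives uniform convergence.
\end{proof}

\begin{rem}\label{shift}
This proof does not use the shape of $\Omega$. So it applies also to the vector $(S-\varepsilon,T-\varepsilon)$, whose operator is $(\A u)(\cdot-\varepsilon)$ and whose characteristic function is $e^{-\varepsilon z}m(z)$.
\end{rem}

\section{A priori estimates}

Fix $\delta\in(0,\frac12\ln2)$ so small that $k\ge k_0>0$ on the square $(-2\delta,0)^2\subset\Omega$. Put
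$$I=\max\{\delta,1/(k_0\delta)\},\qquad J_u(y)=\int_{y-\delta}^yu(x)\,dx .$$

\begin{lem}\label{est}
There is $M>I/\delta\ge1$ such that, for every bounded measurable $u\ge0$,
\begin{enumerate}
\item[(a)] $(\A u)(x)\ge J_u(y)^2/(I\delta)$ whenever $y\le x\le y+\delta$;
\item[(b)] if $J_u\le I$ on $\R$, then $\|\A u\|\le(M+\|u\|)/2$;
\item[(c)] if $u\le\A u$ on $\R$ and $u=0$ on some half-line $(-\infty,x_0)$, then $u\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $(y-\delta,y)\subset(x-2\delta,x)$, and hence $(\A u)(x)\ge k_0J_u(y)^2$.

(b) By (K), $K(e^\rho,1)\le Ce^{\sigma\rho}$ for $\rho\le2$, and $K(e^\rho,1)\le Ce^{(1-\sigma)\rho}$ for $\rho\ge0$. For $j\in\mathbb Z$ and $s<0$ let $k^j(s)=\sup\{k(s,t):j\le t\le j+1\}$. If $j\ge-2$, then $k^j(s)\le Ce^{\sigma(s-j)}$. If $j\le-3$, then $k^j$ vanishes outside $(-2e^{j+1},0)$ and is at most $Ce^{-(1-\sigma)j}$. Thus $k^*=\sum_jk^j$ belongs to $L^1(-\infty,0)$.

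The integral of $u$ over any unit interval is at most $C_1=I(1+1/\delta)$. Consequently
$$(\A u)(x)\le C_1\int_{-\infty}^0k^*(s)\,u(x+s)\,ds .$$
Split $k^*$ into a bounded function with compact support and a function of $L^1$-norm at most $1/(2C_1)$. The first part contributes at most a constant depending only on $K$. The second contributes at most $\|u\|/2$.

(c) Since $S<0$, there is $p>0$ with $\|u\|\,\E e^{pS}<1$. The number $u^*=\sup u(x)e^{-px}$ is finite and satisfies $u^*\le u^*\|u\|\,\E e^{pS}$. So $u^*=0$.
\end{proof}

\begin{lem}\label{pos}
Every bounded solution $G\ge0$, $G\not\equiv0$, of (\ref{eq}) is positive on $\R$ and satisfies (\ref{pers}).
\end{lem}

\begin{proof}
Step I. If $G(x_0)=0$, then Lemma \ref{est}(a) gives $G=0$ on $[x_0-\delta,x_0]$. By induction $G=0$ on $(-\infty,x_0]$, which contradicts Lemma \ref{est}(c). Hence $G>0$.

Step II. By Fatou's lemma, $l=\liminf_{x\to-\infty}G(x)$ satisfies $l\ge l^2$, so $l\le1$. Suppose that $\limsup_{x\to-\infty}G(x)<1$. Then $\E G_T\le q<1$ on some half-line $(-\infty,x_0]$. As $S<0$, Eq.~(\ref{eq}) gives $\sup_{x\le x_0}G\le q\sup_{x\le x_0}G$. This contradicts Step I.

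Step III. Suppose that $G(x_j)\to0$ for some $x_j\to-\infty$. By (\ref{ec}), every sequence of translates of $G$ has a subsequence converging locally uniformly to a bounded solution of (\ref{eq}). By Step I, all such limits of $G(\cdot+x_j)$ vanish identically. For large $j$, Step II shows that there is a first point $y_j>x_j$ with $G(y_j)=1/2$. Then $y_j-x_j\to\infty$. Hence a limit $U$ of $G(\cdot+y_j)$ satisfies $U(0)=1/2$ and $U\le1/2$ on $(-\infty,0]$. This contradicts Step II applied to $U$.
\end{proof}

\section{Proof of Theorem \ref{ex}}

{\bf 5.1. Existence.} We solve a truncated problem whose boundary value is controlled by the size of the solution on $[0,\infty)$. Take a continuous $\chi:[0,\infty)\to[0,M]$ with $\chi=M$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Let $R>2\delta$. For $u\in X=\{u\in C[-R,R]:0\le u\le M\}$ put $\mu(u)=\max_{[0,R]}u$ and
$$\tilde u(x)=\begin{cases}\chi(\mu(u)),&x<-R,\\ u(x),&|x|\le R,\\ 0,&x>R.\end{cases}$$
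The map $u\mapsto\min\{M,\A\tilde u\}|_{[-R,R]}$ sends $X$ continuously into a compact subset of $X$, by (\ref{ec}). Schauder's theorem provides a fixed point $u=u_R$. Write $\mu=\mu(u)$.

\emph{Claim I: $\mu<1/2$.} Otherwise $\tilde u=0$ on $(-\infty,-R)$ and $\tilde u\le\A\tilde u$ on $\R$. Lemma \ref{est}(c) then gives $\mu=0$, a contradiction.

\emph{Claim II: $J_{\tilde u}\le I$ on $\R$.} For $y\ge\delta$ this follows from Claim I. Suppose that $J_{\tilde u}(y)>I$ for some $y\in[-R,\delta)$. By Lemma \ref{est}(a) and $M>I/\delta$, we have $u>I/\delta$ on $[y,y+\delta]$. Hence $J_{\tilde u}(y+\delta)>I$. After finitely many such steps we reach $[\delta,\infty)$, which is impossible. Finally, $J_{\tilde u}(y)=J_{\tilde u}(-R)$ for $y<-R$.

By Claim II and Lemma \ref{est}(b), $\A\tilde u\le M$. So $u=\A\tilde u$ on $[-R,R]$. Also $\delta\chi(\mu)=J_{\tilde u}(-R)\le I<\delta M$, which forces $\mu>1/4$. Choose $x_R\in[0,R]$ with $u(x_R)=\mu$. Since $\tilde u\le\mu$ on $[0,\infty)$,
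$$3/16<\mu-\mu^2\le M^2\,\PP(\min\{S,T\}<-x_R).$$
Thus $x_R$ stays bounded as $R\to\infty$.

By (\ref{ec}), some sequence $u_{R_j}$ with $R_j\to\infty$ converges locally uniformly to a solution $G$ of (\ref{eq}). It satisfies $0\le G\le M$ and $1/4\le\sup_{x\ge0}G\le1/2$. By Fatou's lemma, $l=\limsup_{x\to+\infty}G(x)$ satisfies $l\le l^2$. Hence $l=0$, and $G$ is a traveling wave.

\medskip\noindent
{\bf 5.2. Bounds.} Let $G$ be any traveling wave. Positivity and (\ref{pers}) follow from Lemma \ref{pos}. If $J_G(y)>I$ for some $y$, then Lemma \ref{est}(a) gives $J_G(y+j\delta)>I$ for all $j\ge0$. This is incompatible with $G(+\infty)=0$. So $J_G\le I$, and Lemma \ref{est}(b) yields $\|G\|\le M$.

It remains to estimate the tail. Choose $r>0$ with $4M^2\,\PP(\min\{S,T\}<-r)\le1/8$, and then $x_0$ with $G\le1/8$ on $[x_0-r,\infty)$. Put $\varepsilon_0=e^{-x_0}\ln2$. For fixed $L>0$ and $\varepsilon\in[0,\varepsilon_0]$ consider
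$$U(x)=G(x)\exp(\varepsilon\min\{e^x,L\}),\qquad h(\varepsilon)=\sup_{x\ge x_0-r}U(x).$$
Since $e^S+e^T>1$, we have $U\le\A U$. Moreover, $U\le2G$ on $(-\infty,x_0]$.

Suppose that $h(\varepsilon)\le1/2$. Then $U\le2M$ on $\R$, $U\le1/4$ on $[x_0-r,x_0]$, and $U\le\A U\le1/4+1/8$ on $[x_0,\infty)$. So in fact $h(\varepsilon)\le3/8$. As $h$ is continuous and $h(0)\le1/8$, we conclude that $h(\varepsilon_0)\le3/8$. Letting $L\to\infty$, we get $G(x)\le2M\exp(-\varepsilon_0e^x)$ on $\R$. \qed

\section{Proof of Theorem \ref{mon}}

Let $G$ be a traveling wave, $y=1-G$ and $N=\E[y_Sy_T]$. Then $|y|\le M$ and
\begin{equation}\label{y}
y=\LL y-N=\E y_S+\E[G_Sy_T].
\end{equation}
We use the bilateral Laplace transform $\hat u(z)=\int_\R u(x)e^{-zx}dx$, for which $\widehat{\LL u}=m\hat u$. Fix an integer $j_0>2/\sigma$. By Lemma \ref{mp}, $m^{j_0}$ is integrable on vertical lines in $0<\Re z<z_\infty$. The next lemma is needed again in Section 7.

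\begin{lem}\label{lap}
Suppose that $y$ does not change sign on $(-\infty,0]$, and let $v=|y|\mathbf 1_{(-\infty,0]}$. Put $z_0=\sup\{z\in\R:\hat v(z)<\infty\}$ and $z_1=\min\{z_0,z_\infty\}$. Then $z_0>0$, and
\begin{enumerate}
\item[(a)] $|y(x)|\le C_pe^{px}$ on $\R$ for each $p\in[0,z_1)$;
\item[(b)] $\hat N$ converges absolutely for $0<\Re z<z_0+z_1$, and $(m-1)\hat y=\hat N$ for $0<\Re z<z_1$;
\item[(c)] if $z_0<\infty$, then $\hat y$ has no holomorphic continuation to a neighborhood of $z_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{ex}, $g=\inf_{x\le0}G>0$. For $0<p<z_\infty$ we have $\PP(x+T>0)\le m(p)e^{px}$. Since $S<0$, (\ref{y}) implies
\begin{equation}\label{two}
\E v_S+g\,\E v_T-C_pe^{px}\ \le\ v(x)\ \le\ M(\LL v)(x)+C_pe^{px},\qquad x\le0 .
\end{equation}

Step I. Integrate the left inequality over $[-r,0]$. A shift of $v$ by $h$ changes its integral over this interval by at most $2M|h|$. As $\E|S|$ and $\E|T|$ are finite, $g\int_{-r}^0v$ is bounded uniformly in $r$. Hence $V(x)=\int_{-\infty}^xv$ is finite.

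Now fix $r>0$ with $\PP(S\ge-r)+g\,\PP(T\ge-r)\ge1+g/2$. Integrating the left inequality over $(-\infty,x]$ and using the monotonicity of $V$, we find
$$(1+g/2)\,V(x-r)\le V(x)+Ce^{px},\qquad x\le0 .$$
Choose $\beta\in(0,p)$ with $q=e^{\beta r}/(1+g/2)<1$. Then $W(x)=V(x)e^{-\beta x}$ satisfies $W(x-r)\le q\,(W(x)+C)$ for $x\le0$. So $W$ is bounded on $(-\infty,0]$, and $z_0\ge\beta>0$.

Step II. Let $0<p<z_1$. The right inequality in (\ref{two}) holds trivially for $x>0$. Iterating it gives $v\le M^{j_0}\LL^{j_0}v+Ce^{px}$ on $\R$. The continuous function $e^{-px}\LL^{j_0}v$ is integrable, and so is its Fourier transform $(m^{j_0}\hat v)(p+i\,\cdot)$. It is therefore bounded, and (a) follows.

Step III. For $0<p<z_0$ and $0\le p'<z_1$, part (a) and $S<0$ give
$$\int_\R|N|e^{-(p+p')x}dx\le C_{p'}\,\E\big[e^{pS+p'T}\big]\int_\R|y|e^{-px}dx<\infty .$$
Transforming (\ref{y}), we obtain (b).

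Finally, $\hat y(z)=\pm\hat v(z)+\int_0^\infty ye^{-zx}dx$, and the last integral is holomorphic for $\Re z>0$. The abscissa of convergence of the Laplace transform of a non-negative function, if finite, is a singular point \cite[Ch.~II, Theorem 5b]{W}. This proves (c).
\end{proof}

\noindent
{\bf 6.1. Necessity.} A monotone wave is non-increasing, and $G(-\infty)=1$ by (\ref{pers}). Thus (i) implies (ii).

Assume (ii), so that $y\ge0$ on $\R$. Translate $G$ so that $G(0)<1$. Then $v\not\equiv0$, and (\ref{y}) gives $v\ge g\,\E v_T$ on $(-\infty,0]$. Multiply by $e^{-zx}$, integrate over $(-\infty,0]$ and divide by $\hat v(z)$. This gives
$$g\,\E\big[e^{zT}\mathbf 1_{T\ge0}\big]\le1,\qquad0<z<z_0 .$$
We have $\PP(T>0)>0$, because $K(1,1)>0$. Hence $z_0<\infty$ and $m(z_0)<\infty$. By (K$'$), $z_0<z_\infty$.

By Lemma \ref{lap}(b), $\hat y=\hat N/(m-1)$ continues meromorphically to $0<\Re z<z_2:=\min\{2z_0,z_\infty\}$. Lemma \ref{lap}(c) now forces $m(z_0)=1$, which proves (iii). Since $N\ge0$ and $N(+\infty)=1$, we have $\hat N>0$ on $(0,z_2)$. Therefore $m>1$ on $(0,z_0)$, that is, $z_0=\lambda$.

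We also obtain (\ref{as}). By Lemma \ref{mp}, $m-1$ has finitely many zeros in each closed substrip, and $\lambda$ is its only zero on the line $\Re z=\lambda$. Choose $\varepsilon>0$ with $\lambda+\varepsilon<z_2$ such that there is no other zero in $\lambda\le\Re z\le\lambda+\varepsilon$. Lemma \ref{lap}(a) with $p=(\lambda+\varepsilon)/2$ gives $N\le Ce^{(\lambda+\varepsilon)x}$ on $\R$. Iterating (\ref{y}) and inverting the Laplace transform, we get
$$y(x)=\LL^{j_0}y-\sum_{j=0}^{j_0-1}\LL^jN=\frac1{2\pi i}\int_{\Re z=\lambda/2}\frac{e^{zx}m(z)^{j_0}\hat N(z)}{m(z)-1}\,dz+O(e^{(\lambda+\varepsilon)x}).$$
The integrand equals $e^{zx}m^{j_0}\hat y$ for $\Re z<\lambda$, so it is holomorphic there. By Lemma \ref{mp} we may move the line to $\Re z=\lambda+\varepsilon$, crossing only the pole at $\lambda$. Up to an error $O(e^{(\lambda+\varepsilon)x})$, the function $y$ therefore equals
$$\frac{\hat N(\lambda)}{|m'(\lambda)|}\,e^{\lambda x}\quad\text{if }m'(\lambda)<0,\qquad\Big(C-\frac{2\hat N(\lambda)}{m''(\lambda)}\,x\Big)e^{\lambda x}\quad\text{if }m'(\lambda)=0 .$$
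As $\hat N(\lambda)>0$, a translation gives (\ref{as}).

\medskip\noindent
{\bf 6.2. Sufficiency.} Assume (iii). Then $\lambda<z_\infty$ by (K$'$), and $m'(\lambda)\le0$.

If $m'(\lambda)<0$, Lemma \ref{ul} provides a monotone wavefront together with the iteration formula. The bounds $G_-\le G\le G_+$ show that this front is the translate normalized by (\ref{as}).

Let $m'(\lambda)=0$. For $\varepsilon>0$ we have $e^{-\varepsilon\lambda}m(\lambda)<1$. By Remark \ref{shift}, there is a non-increasing $G^\varepsilon:\R\to[0,1]$ with $G^\varepsilon(x)=(\A G^\varepsilon)(x-\varepsilon)$, and we may translate it so that $G^\varepsilon(0)=1/2$. By (\ref{ec}), a subsequence converges locally uniformly, as $\varepsilon\to0$, to a non-increasing solution $G$ of (\ref{eq}) with $G(0)=1/2$. Its limits at $\pm\infty$ lie in $\{0,1\}$, so $G$ is a wavefront. Thus (iii) implies (i).

\medskip\noindent
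{\bf 6.3. Uniqueness.} Let $G\le1$ be a wave. If $y(x_0)=0$, then $y\ge\E y_S$ shows that $y=0$ on $[x_0-\delta,x_0]$, and hence on $(-\infty,x_0]$. This contradicts (\ref{as}). So $0<y<1$ on $\R$.

Let $\tilde G=1-\tilde y\le1$ be another wave, and normalize both by (\ref{as}). Then $y/\tilde y\to1$ as $x\to\pm\infty$. Suppose that $q=\sup y/\tilde y>1$. The supremum is attained at some $x_0$. The function $F(u,u')=u+u'-uu'$ is non-decreasing in each variable on $[0,1]^2$, and $F(u/q,u'/q)>F(u,u')/q$ when $uu'>0$. Therefore, at $x=x_0$,
$$\tilde y=\E F(\tilde y_S,\tilde y_T)\ge\E F(y_S/q,y_T/q)>y/q=\tilde y,$$
a contradiction. Hence $y\le\tilde y$, and by symmetry $y=\tilde y$.

In particular, $G$ is non-increasing. For $h>0$, the function $d=G-G(\cdot+h)\ge0$ satisfies $d\ge\E[d_SG_T]$. If $d(x_0)=0$, then, as before, $d=0$ on $(-\infty,x_0]$. This would make $G$ constant there, contrary to (\ref{as}). So $G$ is strictly decreasing. \qed

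\section{Proof of Theorem \ref{fam}}

Part (1) follows from Theorem \ref{mon} and Lemma \ref{thr}. Below, $n=\alpha-1$.

\medskip\noindent
{\bf 7.1. Oscillations.} Let $3/2\le\alpha<\alpha_*$. Formula (\ref{D}) continues $m$ meromorphically to $\Re z>0$, with poles at $\alpha,\alpha+1,\alpha+2,\dots$

\emph{Claim: the continued function $m-1$ has no positive zero.} On $(0,\alpha)$ this is Lemma \ref{thr}. Let $z>\alpha$. The second quotient in (\ref{D}) is an average of $Q$, so it lies in $[0,1]$. Thus the terms of (\ref{D}) other than the first quotient add up to less than $z$ in modulus. By the reflection formula, the modulus of the first quotient is at least $z\Lambda(z)$, where
$$\Lambda(z)=\frac{\pi\,\Gamma(z+n)}{z\,\Gamma(z-n)\Gamma(n)\Gamma(n+1)} .$$
Since $\psi'(x)>1/x$ and $n\ge1/2$,
$$(\ln\Lambda)'(z)\ge\ln\frac{z+n}{z-n}-\frac1z\ge\frac{2n-1}z\ge0,\qquad \Lambda(n+1)=\frac{\pi n}{n+1}\,\frac{\Gamma(2n+1)}{\Gamma(n+1)^2}\ge\frac\pi3>1 .$$
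Hence $D(z)\ne0$, as claimed.

Suppose now that $y=1-G$ does not change sign on a left half-line, which we may take to be $(-\infty,0]$. By Lemma \ref{lap}(b) and analytic continuation, $\hat y=\hat N/(m-1)$ for $0<\Re z<z_0$. If $z_0<\infty$, the claim shows that the right-hand side is holomorphic near $z_0$. This contradicts Lemma \ref{lap}(c).

So $z_0=\infty$, and $\hat y$ vanishes at every pole $\alpha+j$ of $m$. Consequently
$$\int_\R v\,dx\le\hat v(\alpha+j)=\Big|\int_0^\infty y(x)e^{-(\alpha+j)x}dx\Big|\le\frac M{\alpha+j},\qquad j=0,1,2,\dots$$
Thus $v\equiv0$. Then all moments of the function $r^{\alpha-1}y(-\ln r)$ on $(0,1)$ vanish. By the Weierstrass theorem $y\equiv0$, which contradicts $y(+\infty)=1$. This proves part (2).

\medskip\noindent
{\bf 7.2. Convergence to the constant state.} We first give a criterion for general kernels.

\begin{lem}\label{ent}
Assume (K), $\int_0^1(1+a+b)\,\nu\,d\theta<\infty$, and
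$$\Psi(\omega):=\int_0^1\big[\cos\omega(a-b)-\bt\cos\omega a-\theta\cos\omega b\big]\,\nu\,d\theta\ge0\qquad\text{for all }\omega\in\R .$$
Then every traveling wave satisfies $G(-\infty)=1$.
\end{lem}

\begin{proof}
Put $G_1(x)=G(x-a)$, $G_2(x)=G(x-b)$ and $q=G_1G_2$. By (\ref{nu}), $G(x)=\int_0^1\theta\nu\int_x^{x+a}q(x')\,dx'\,d\theta$. Hence $G\in C^1$ and
$$G'(x)=\int_0^1\theta\,\nu\,[q(x+a)-q(x)]\,d\theta .$$
By Theorem \ref{ex}, $\ln G$ is bounded on $(-\infty,0]$. Multiply the last identity by $\ln G$ and integrate over $[-r,0]$. Below, $O(1)$ denotes quantities bounded uniformly in $r$.

The left-hand side gives $[G\ln G-G]_{-r}^0=O(1)$. On the right, shifting $x$ by $a$ in the first term produces an error $O(a)$. After symmetrization under $\theta\leftrightarrow\bt$ we obtain
$$\int_{-r}^0\!\int_0^1\nu\,q\,\ln X\,d\theta\,dx=O(1),\qquad X:=\frac G{G_1^{\theta}G_2^{\bt}} .$$
Young's inequality gives $qX=G\,G_1^{\bt}G_2^\theta\le G\,(\bt G_1+\theta G_2)$. Therefore
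$$\int_{-r}^0\!\int_0^1\nu\,q\,(X-1-\ln X)\,d\theta\,dx\le\int_{-r}^0\!\int_0^1\nu\,\big[G(\bt G_1+\theta G_2)-G_1G_2\big]\,d\theta\,dx+O(1).$$
In the last integral, replace $G$ by $u=G\mathbf 1_{[-r,0]}$ and integrate in $x$ over $\R$. For each $\theta$ the error is $O(a+b)$. By Plancherel's theorem, the new integral equals $-\frac1{2\pi}\int_\R\Psi(\omega)|\hat u(i\omega)|^2d\omega\le0$. Hence
$$\int_{-\infty}^0\!\int_0^1\nu\,q\,(X-1-\ln X)\,d\theta\,dx<\infty .$$

Let $U$ be a locally uniform limit of translates $G(\cdot+x_j)$ with $x_j\to-\infty$. It is a positive solution of (\ref{eq}). Since $X-1-\ln X>0$ for $X\ne1$, Fatou's lemma and continuity give
$$U(x)=U(x-a)^\theta\,U(x-b)^{\bt}\qquad\text{for all $x\in\R$ and all $\theta$ near }1/2 .$$
For $\theta=1/2$ this says that $U$ has period $\ln2$. If $x_0$ is a maximum point of $U$, then so is $x_0-a$ for every $a$ near $\ln2$. By periodicity, the set of maximum points is open as well as closed. So $U$ is constant, and thus $U\equiv1$. By (\ref{ec}), every sequence of translates has a convergent subsequence, and we conclude that $G(-\infty)=1$.
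\end{proof}

It remains to check the hypotheses of Lemma \ref{ent} for $K_\alpha$ with $0<n\le2$. Since $\nu$ is proportional to $(\theta\bt)^{n-1}$, the integrability condition holds. Up to a positive factor, $\Psi(\omega)$ equals
$$\mathrm B(n+i\omega,n-i\omega)-2\,\Re\,\mathrm B(n+i\omega,n+1)=2\,\Gamma(n+1)\,|\Gamma(n+i\omega)|^2\,\big[\gamma(0)-\Re\,\gamma(i\omega)\big],$$
where $\mathrm B$ is the beta function and
$$\gamma(z)=\frac1{\Gamma(2n+1+z)\Gamma(n-z)}=C_n\int_{-\pi/2}^{\pi/2}(2\cos t)^{3n-1}e^{i(n+1+2z)t}\,dt,\qquad C_n=\frac1{\pi\Gamma(3n)} .$$
The last equality is Cauchy's beta integral \cite[formula 5.12.5]{NIST}. With $\varphi(t)=(2\cos t)^{3n-1}\cos(n+1)t$, it gives
$$\gamma''(0)=-8C_n\int_0^{\pi/2}\varphi\,t^2\,dt,\qquad\Re\,\gamma(i\omega)-\gamma(0)=2C_n\int_0^{\pi/2}\varphi\,t^2\,e_\omega(t)\,dt,$$
where $e_\omega(t)=(\cosh2\omega t-1)/t^2$ is non-negative and non-decreasing for $t>0$.

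Next, put $u_j=\frac1{n+j}-\frac1{2n+j}>0$ for $j\ge1$. The series for $\psi$ and $\psi'$ give
$$\psi(2n+1)-\psi(n)=\frac1n+\sum_ju_j,\qquad\psi'(2n+1)+\psi'(n)=\frac1{n^2}+\sum_j\Big(u_j^2+\frac{2u_j}n\Big).$$
Hence
$$\frac{\gamma''(0)}{\gamma(0)}=\big(\psi(2n+1)-\psi(n)\big)^2-\psi'(2n+1)-\psi'(n)=\Big(\sum_ju_j\Big)^2-\sum_ju_j^2>0,$$
so that $\int_0^{\pi/2}\varphi\,t^2dt<0$.

Because $0<n\le2$, the function $\varphi$ is positive on $(0,t_0)$ and negative on $(t_0,\pi/2)$, where $t_0=\pi/(2n+2)$. Consequently
$$\int_0^{\pi/2}\varphi\,t^2\,e_\omega(t)\,dt\le e_\omega(t_0)\int_0^{\pi/2}\varphi\,t^2\,dt\le0 .$$
Thus $\Psi\ge0$, and part (3) follows from Lemma \ref{ent}. The final assertion of the theorem follows from parts (2) and (3), Theorem \ref{ex} and $\alpha_*>3$. \qed

\end{document}
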